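\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Maximal inequalities and AM-spaces]{Maximal inequalities, bibasic sequences and AM-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach lattice is lattice isomorphic to an AM-space if and only if each of its basic sequences is bibasic, answering a question of Taylor and Troitsky. It is enough that every quasi-greedy sequence be bibasic or uniformly quasi-greedy. It is also enough that every permutable sequence be absolute, which strengthens a theorem of Bern\'a, Freeman, Oikhberg and Taylor. We then show that it is not enough that every unconditional sequence be bibasic. We determine the Orlicz sequence spaces with this property, and we construct an infinite dimensional reflexive lattice which has it. By duality, there is a reflexive space with a basis which is permutable in every Banach lattice containing it.
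\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A series of functions may converge in norm and yet diverge almost everywhere. The usual way to exclude this is to bound the maximal function of its partial sums. In a Banach lattice $X$, the maximal function of a finite ordered family is
$$
\M(x_k)_{k\le m}=\bigvee_{n=1}^m\Big|\sum_{k=1}^n x_k\Big|.
$$
Following \cite{GKP,TT}, a basic sequence $(x_k)$ is called \emph{bibasic} if
$$
\|\M(a_kx_k)_{k\le m}\|\le C\Big\|\sum_{k\le m}a_kx_k\Big\|
$$
for some $C$, all $m$ and all scalars. By \cite[Theorem 2.1]{TT}, this happens exactly when all expansions converge in order. The sequence is \emph{permutable} if all its rearrangements are bibasic, and \emph{absolute} if $\|\sum|a_kx_k|\|\le C\|\sum a_kx_k\|$ for all finite sums. Replacing partial sums by greedy sums leads to the \emph{uniformly quasi-greedy} sequences of \cite{BFOT}. See \cite{ARTT,Yu} for recent work on these notions. They satisfy
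\begin{gather*}
\text{absolute}\Rightarrow\text{permutable}\Rightarrow\text{unconditional},\\
\text{bibasic}\Rightarrow\text{basic},\qquad
\text{uniformly quasi-greedy}\Rightarrow\text{quasi-greedy}.
\end{gather*}

All of these implications can be reversed in an AM-space, that is, in a closed sublattice of some $C(K)$, because there $\||x|\vee|y|\|=\|x\|\vee\|y\|$. Taylor and Troitsky \cite[Question 2.8]{TT} asked whether a Banach lattice in which every basic sequence is bibasic must be lattice isomorphic to an AM-space. Bern\'a, Freeman, Oikhberg and Taylor showed that such a lattice has an upper $p$-estimate for every finite $p$ \cite[Corollary 4.20]{BFOT}. Under a different hypothesis they reached the full conclusion.

\begin{theorem}[\cite{BFOT}, Theorem 4.21]\label{t:source}
A Banach lattice is lattice isomorphic to an AM-space if and only if each of its unconditional basic sequences is absolute.
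\end{theorem}

Our first result answers the question of Taylor and Troitsky, settles its greedy analogue, and weakens the hypothesis of Theorem~\ref{t:source}.

\begin{theorem}\label{t:main}
For a Banach lattice $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is lattice isomorphic to an AM-space;
\item Every basic sequence in $X$ is bibasic;
\item Every quasi-greedy basic sequence in $X$ is uniformly quasi-greedy;
\item Every quasi-greedy basic sequence in $X$ is bibasic or uniformly quasi-greedy;
\item Every permutable sequence in $X$ is absolute.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:source} and condition (ii) suggest a common strengthening, namely that it should suffice for every \emph{unconditional} sequence to be \emph{bibasic}. This is false, and a counterexample need not even contain $c_0$.

\begin{theorem}\label{t:reflexive}
There is an infinite dimensional reflexive Banach lattice in which every unconditional basic sequence is permutable.
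\end{theorem}

The reason is that in some lattices the Menshov--Rademacher inequality holds with no logarithmic factor. We say that $X$ has \emph{property} (M) if there is $M\ge1$ such that
\begin{equation}\label{e:M}
\|\M(x_k)_{k\le m}\|\le M\max_{\pm}\Big\|\sum_{k=1}^m\pm x_k\Big\|
\qquad(m\in\N,\ x_1,\dots,x_m\in X).
\end{equation}
This clearly makes every unconditional sequence permutable. We prove the converse for all lattices except the reflexive ones having a lower $p$-estimate for every $p>1$, where we leave it open. For Orlicz spaces we obtain an explicit criterion.

\begin{theorem}\label{t:orlicz}
Let $\Phi$ be an Orlicz function with $\Phi(t)>0$ for $t>0$, and let $X$ be $\ell_\Phi$ or $h_\Phi$. Every unconditional basic sequence in $X$ is bibasic if and only if there is $c>0$ such that $\Phi(ct)\le\Phi(t)^2$ for all small $t$.
\end{theorem}

None of these spaces is lattice isomorphic to an AM-space. The condition holds if $\Phi(t)=e^{-1/t}$ near zero, and fails if $\Phi(t)=e^{-(\log t)^2}$ near zero.

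\subsection{Outline of the paper}
Section~\ref{s:background} contains notation and a perturbation lemma. Theorem~\ref{t:main} is proved in Section~\ref{s:AM}. Section~\ref{s:M} is devoted to property (M). In Section~\ref{ss:series} we relate it to unconditional sequences and series. In Section~\ref{ss:growth} we find the possible growth rates of disjoint sums in lattices with (M) and prove Theorem~\ref{t:orlicz}. The reflexive example is built in Section~\ref{ss:reflexive}. In Section~\ref{ss:dual} we characterize the unconditional bases which are permutable in every ambient lattice, and answer the first question of \cite[Remark 4.6]{BFOT} in the negative.

\section{Background}\label{s:background}

Scalars are real. We refer to \cite{LT} for Banach spaces and to \cite{MN} for Banach lattices. A sequence $(x_n)$ converges \emph{uniformly} to $x$ if there is $e\ge0$ such that, for each $\varepsilon>0$, eventually $|x_n-x|\le\varepsilon e$. This implies order convergence, which in turn implies order boundedness.

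Let $(x_k)$ be a semi-normalized basic sequence and $x=\sum a_kx_k$. The greedy sum $\mathcal G_n(x)$ consists of the $n$ terms with largest $|a_k|$, ties being resolved in favour of the smaller index. The sequence is \emph{quasi-greedy} if $\|\mathcal G_n(x)\|\le C\|x\|$ for all $n$ and $x$; it suffices to check this for finite sums. It is \emph{uniformly quasi-greedy} if $\|\bigvee_{n\le m}|\mathcal G_n(x)|\|\le C\|x\|$ for all $m$ and $x$. By \cite[Theorem 3.3]{BFOT}, the latter holds if and only if the greedy sums of each $x$ are order bounded.

Put
$$
\alpha_n(X)=\sup\{\|f_1+\dots+f_n\|: f_j\in X_+\text{ disjoint},\ \|f_j\|\le1\}.
$$
Then $X$ is lattice isomorphic to an AM-space if and only if $\sup_n\alpha_n(X)<\infty$ \cite[Theorem 2.1.12]{MN}. A non-reflexive Banach lattice has a sublattice which is lattice isomorphic to $c_0$ or $\ell_1$ \cite[Theorem 2.4.15]{MN}. By James' theorem, an unconditional basis of a non-reflexive space has a block sequence equivalent to the unit vector basis of $c_0$ or $\ell_1$ \cite[Section 1.c]{LT}.

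Recall that $X$ has a \emph{lower $p$-estimate} if $(\sum\|x_i\|^p)^{1/p}\le C\|\sum x_i\|$ for all finite disjoint families. We write $\sigma(X)\in[1,\infty]$ for the infimum of such $p$. By a \emph{sequence sublattice} we mean the closed span of an infinite sequence of disjoint positive unit vectors. Every infinite dimensional Banach lattice contains one. The notation $I_1<I_2<\cdots$ always refers to successive finite intervals of $\N$.

\begin{lemma}\label{l:krivine}
Let $W$ be a sequence sublattice, $q=\sigma(W)$, and $I_1<I_2<\cdots$. There are disjoint positive unit vectors $(w_k)$ in $W$ such that, for all $n$ and all $a\in\mathbb R^{I_n}$,
$$
\tfrac12\|a\|_q\le\Big\|\sum_{k\in I_n}a_kw_k\Big\|\le2\|a\|_q .
$$
\end{lemma}

\begin{proof}
By Krivine's theorem for lattices \cite{Kr,Sch}, an infinite dimensional Banach lattice $Y$ contains, for all $N$ and $\varepsilon>0$, disjoint vectors $(1+\varepsilon)$-equivalent to the basis of $\ell_{\sigma(Y)}^N$. Each tail of the disjoint basis of $W$ spans a lattice with index $q$. Apply the theorem to successive tails, truncating the vectors to have finite supports.
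\end{proof}

The next lemma turns finite dimensional operators into infinite sequences. Adding the image under an operator to a well-behaved sequence is a device from \cite[Section 4.1]{BFOT}. Here the operators are made summable in norm, so their ranges may lie anywhere in $X$.

\begin{lemma}\label{l:perturb}
Let $(w_k)$ be a semi-normalized basic sequence in $X$ and let $I_1<I_2<\cdots$. Suppose that operators $T_n:[w_k]_{k\in I_n}\to X$ and vectors $z_n=\sum_{k\in I_n}a_kw_k$ satisfy
$$
\sup_n\|T_n\|<\infty,\quad\sup_n\|z_n\|<\infty,\quad
\sup_n\|\M(a_kT_nw_k)_{k\in I_n}\|=\infty.
$$
Then $X$ contains a sequence equivalent to $(w_k)$ which is not bibasic. If each $(a_k)_{k\in I_n}$ is positive and non-increasing, this sequence is not uniformly quasi-greedy either.
\end{lemma}

\begin{proof}
Discarding some intervals, we may assume that the $n$-th maximal function has norm at least $4^n$. Let $u_k=w_k+\varepsilon2^{-n}T_nw_k$ for $k\in I_n$, and $u_k=w_k$ for the remaining $k$. The basis projections onto intervals are uniformly bounded. Hence, for small $\varepsilon>0$, we have $\|\sum b_k(u_k-w_k)\|\le\frac12\|\sum b_kw_k\|$ for all $(b_k)$, and $(u_k)$ is equivalent to $(w_k)$. Moreover,
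$$
\|\M(a_ku_k)_{k\in I_n}\|+\|\M(a_kw_k)_{k\in I_n}\|\ge\varepsilon2^n,
$$
so one of the two terms is unbounded in $n$. The corresponding sequence is not bibasic. Under the last assumption, the partial sums involved are greedy sums.
\end{proof}

\begin{remark}
Uniformly unconditional finite sequences in disjoint bands need not concatenate to an unconditional sequence. The pairs $(e_n\oplus e_n,\,e_n\oplus(-e_n))$ in $\ell_1\oplus\ell_2$ are an example. The proofs of \cite[Proposition 4.15 and Theorem 4.21]{BFOT} concatenate such blocks, so we do not rely on these two statements. Both follow from the results below.
\end{remark}

\begin{example}\label{ex:rad}
Identify $\ell_1$ with $(\sum_NL_1(\{\pm1\}^N))_{\ell_1}$, using the uniform probabilities, and list the coordinate functions of all the summands. We call this the \emph{block Rademacher sequence}. By Khintchine's inequality it is equivalent to the natural basis of $(\sum_N\ell_2^N)_{\ell_1}$. For the coordinate functions $r_k$ of one summand, taken in any order, we have
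\begin{equation}\label{e:rad}
\|\M(a_kr_k)_{k\le N}\|_{L_1}\le2\|a\|_2,\qquad
\Big\|\sum_k|a_kr_k|\Big\|_{L_1}=\|a\|_1,
\end{equation}
the first by Doob's inequality in $L_2$. Thus the sequence is permutable but not absolute.
\end{example}

\section{Maximal inequalities characterize AM-spaces}\label{s:AM}

In Theorem~\ref{t:main}, we have already seen that (i) implies the other conditions, and each of (ii) and (iii) implies (iv). We prove (iv)$\Rightarrow$(i) in Theorem~\ref{t:qg} and (v)$\Rightarrow$(i) in Theorem~\ref{t:perm}.

\subsection{Unconditional sequences which are not bibasic}
We first treat the lattices in which the Hilbert matrix can be used, as in \cite{KP} and \cite[Proposition 4.2]{BFOT}.

\begin{proposition}\label{p:hilbert}
Suppose that $X$ has a sequence sublattice $W$ which either satisfies $1<\sigma(W)<\infty$ or is lattice isomorphic to $\ell_1$. Then $X$ contains a semi-normalized unconditional basic sequence which is neither bibasic nor uniformly quasi-greedy.
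\end{proposition}

\begin{proof}
For disjoint positive $g_1,\dots,g_N$, put $\tilde g_k=\sum_{j\ne k}g_j/(j-k)$. The coefficient of $g_j$ in $\sum_{k<j}\tilde g_k$ is at least $\log j$, so
$$
\M(\tilde g_k)_{k\le N}\ge\sum_{j\le N}(\log j)g_j .
$$
By the theorem of M.~Riesz, the matrix $(1/(j-k))_{j\ne k}$ is bounded on $\ell_q$ for $1<q<\infty$.

In the first case, take $(w_k)$ from Lemma~\ref{l:krivine} with $|I_N|=N$. Let $g_1,\dots,g_N$ be its $N$-th block, and put $T_Ng_k=\tilde g_k$ and $a_k=N^{-1/q}$ on this block. In the second case, let $(w_k)$ be the block Rademacher sequence and $(g_j)$ the unit vectors of $\ell_1$. Let $T_N$ send the $k$-th vector of the $N$-th block to $N^{-1/2}\tilde g_k$, and put $a_k=N^{-1/2}$ on this block.

In both cases $T_N$ and $z_N$ are uniformly bounded, and the maximal function has norm at least a constant multiple of $\log N$. Lemma~\ref{l:perturb} applies.
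\end{proof}

\subsection{Quasi-greedy sequences which are not bibasic}

\begin{theorem}\label{t:qg}
A Banach lattice which is not lattice isomorphic to an AM-space contains a quasi-greedy basic sequence which is neither bibasic nor uniformly quasi-greedy.
\end{theorem}

For the proof we need an unconditional sequence whose greedy sums are close to partial sums in a weighted $\ell_1$-norm, although that norm is unbounded on the unit ball. The model is $\ell_2$ with weights $k^{-1/2}$, which underlies the example of Konyagin and Temlyakov \cite{KT}. See \cite{DKK,W} for related constructions.

\begin{lemma}\label{l:KT}
In every sequence sublattice $V$ there is a semi-normalized unconditional basic sequence $(d_k)$, together with numbers $0\le c_k\le1$, such that:
\begin{itemize}
\item[(a)] If $a\in c_{00}$ and $\|\sum a_kd_k\|\le1$, then $\max|a_k|\le1$, and for every $0<t\le1$ there is $r$ with
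$$
\sum_{k\le r,\ |a_k|\le t}c_k|a_k|+\sum_{k>r,\ |a_k|\ge t}c_k|a_k|\le5.
$$
\item[(b)] For all $k_0$ and $L>0$ there are a finite interval $I\subset(k_0,\infty)$ and positive non-increasing $(a_k)_{k\in I}$ with $\|\sum_Ia_kd_k\|\le1$ and $\sum_Ic_ka_k\ge L$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $V$ is not reflexive. Let $B_l=\N\cap[4^{l^2},4^{(l+1)^2})$ for $l\ge0$. Since $V$ contains $c_0$ or $\ell_1$, it contains an isomorphic copy of the $c_0$-sum or the $\ell_1$-sum of the spaces $\ell_2(B_l)$. Let $(d_k)$ be the natural basis of this copy, scaled so that for some $K$ and all $l$ and $a$,
$$
\|a|_{B_l}\|_2\le\Big\|\sum_ka_kd_k\Big\|,\qquad
\Big\|\sum_{k\in B_l}a_kd_k\Big\|\le K\|a|_{B_l}\|_2 .
$$
Put $c_k=k^{-1/2}$. For (a), take $r=\lfloor t^{-2}\rfloor$. The first sum is at most $2t\sqrt r\le2$. In the second sum $|a_k|\le a_k^2/t$, so $B_l$ contributes at most $t^{-1}k_l^{-1/2}$, where $k_l=\min(B_l\cap(r,\infty))$. The first block meeting $(r,\infty)$ thus contributes at most $1$. For the later blocks $k_l$ at least quadruples at each step, so together they contribute at most $2$. For (b), note that $s_l=\sum_{k\in B_l}1/k\to\infty$, and take $I=B_l$ and $a_k=K^{-1}(ks_l)^{-1/2}$ with $l$ large.
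\medskip

Now suppose that $V$ is reflexive, with normalized disjoint basis $(g_k)$. We claim that for all $k_0$ and $\delta,\eta>0$ there is a positive norm one functional $x^*$, with finite support in $(k_0,\infty)$, such that
\begin{equation}\label{e:flat}
\sum_{|a_k|\ge\delta}|a_k|\,x^*(g_k)\le\eta\qquad\text{whenever }\Big\|\sum a_kg_k\Big\|\le1 .
\end{equation}
Let $\mathcal F$ be the family of finite sets $A$ with $\|\sum_Ag_k\|\le1/\delta$. It is hereditary, and since $V$ does not contain $c_0$, it is a countable compact subset of $2^\N$. It suffices to find $x^*$ with $\sum_Ax^*(g_k)\le\eta$ for all $A\in\mathcal F$. If there were none, every functional $x^*$ with finite support in $(k_0,\infty)$ would satisfy
$$
\frac\eta2\|x^*\|\le\max_{A\in\mathcal F}\Big|\sum_{k\in A}x^*(g_k)\Big|\le\frac1\delta\|x^*\| .
$$
An infinite dimensional reflexive space would then embed into $C(\mathcal F)$. But when $\mathcal F$ is countable and compact, every infinite dimensional closed subspace of $C(\mathcal F)$ contains $c_0$ \cite{PS}. This proves the claim.

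Let $\delta_1=1$. Given $\delta_j$, choose $x_j^*$ as in \eqref{e:flat} for $\delta=\delta_j$ and $\eta=2^{-j}$, supported after the previous functionals. Take a positive unit vector which norms $x_j^*$ and is supported in $\supp x_j^*$, and delete its coordinates of size at least $\delta_j$. The resulting vector $v_j$ satisfies $x_j^*(v_j)\ge\frac12$. Let $B_j=\supp v_j$, and let $\delta_{j+1}$ be the minimum of $2^{-j}/|B_j|$ and the non-zero coordinates of $v_j$.

Let $(d_k)$ list the basis vectors indexed by $B_1,B_2,\dots$, with each $B_j$ arranged so that the coordinates of $v_j$ do not increase. We now regard the $B_j$ as consecutive intervals and put $c_k=x_j^*(d_k)$ for $k\in B_j$. The coordinates of $v_1,v_2,\dots$ together form a positive non-increasing sequence.

For (a), find $j$ with $\delta_{j+1}<t\le\delta_j$ and take $r=\max B_j$. A block $B_i$ contributes at most $|B_i|\delta_{i+1}\le2^{-i}$ if $i<j$, at most $1$ if $i=j$, and at most $2^{-i}$ if $i>j$, by \eqref{e:flat}.

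For (b), note that $(v_j)$ is weakly null, and hence so are the Ces\`aro means of any tail $(v_j)_{j>j_0}$. By Mazur's theorem, some convex combination $\sum b_jv_j$ of these means has norm at most $1/(2L)$. The $b_j$ are positive and non-increasing on an interval, and their sum is $1$. The coefficients of $2L\sum b_jv_j$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:qg}]
The lattice $X$ is infinite dimensional, so it has two mutually disjoint sequence sublattices $V$ and $W$. By Proposition~\ref{p:hilbert} we may assume that $\sigma(W)\in\{1,\infty\}$. Take $(d_k)$ in $V$ and $(c_k)$ from Lemma~\ref{l:KT}.

For each $n$, choose disjoint positive $f_1,\dots,f_m$ in the unit ball of $X$ with $\|\sum f_i\|\ge n$; we suppress the dependence on $n$. Use (b) with $L=2m$ to choose $I_n$, lying after $I_{n-1}$, and $(a_k)_{k\in I_n}$. Since $c_ka_k\le1$, we can split $I_n$ into intervals $J_1<\dots<J_m$ with
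$$
s_i:=\sum_{k\in J_i}c_ka_k\ge1 .
$$
The space $\ell_1^N$ embeds isometrically into $\ell_\infty^{2^N}$. So, for either value of $\sigma(W)$, Lemma~\ref{l:krivine} provides vectors $(e_k)_{k\in I_n}$ in $W$ with
$$
\tfrac12\|b\|_1\le\Big\|\sum_{k\in I_n}b_ke_k\Big\|\le2\|b\|_1,
$$
such that vectors belonging to different $I_n$ are disjoint. Put $p_0=0$ and
$$
p_i=\frac1{s_i}\sum_{k\in J_i}c_ka_ke_k,\qquad
y_k=\frac{c_k}{s_i}(e_k-p_{i-1})\quad(k\in J_i).
$$
Let $y_k=0$ for $k\notin\bigcup I_n$. This is a variant of the difference basis of $\ell_1$, whose failure to be bibasic was observed in \cite{TT}. We have
\begin{equation}\label{e:y}
\|y_k\|\le4c_k,\qquad\sum_{k\in J_1\cup\dots\cup J_i}a_ky_k=p_i .
\end{equation}

We next check that, for all $r$ and all $b\in c_{00}$,
\begin{equation}\label{e:basic}
\Big\|\sum_{k\le r}b_ky_k\Big\|\le29\Big\|\sum_kb_ky_k\Big\| .
\end{equation}
Fix $n$ and let $|\cdot|_1$ be the $\ell_1$-norm of the coordinates with respect to $(e_k)_{k\in I_n}$. Consider $z=\sum_i\sum_{k\in J_i}\beta_k(e_k-p_{i-1})$. Put $z_i=\sum_{J_i}\beta_ke_k$, $t_i=\sum_{J_i}\beta_k$ and $t_{m+1}=0$. The part of $z$ on $J_i$ is $z_i-t_{i+1}p_i$, and its coordinates add up to $t_i-t_{i+1}$. Hence $|t_i|\le|z|_1$ and $|z_i|_1\le2|z|_1$ for all $i$. A partial sum of $z$ ending in $J_i$ is the sum of the part of $z$ on $J_1\cup\dots\cup J_{i-2}$, the vector $z_{i-1}$, and a vector of $\ell_1$-norm at most $2|z_i|_1$. Its $\ell_1$-norm is therefore at most $7|z|_1$, and its norm in $X$ is at most $28\|z\|$. Since different blocks are disjoint, \eqref{e:basic} follows.

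Define $w_k=d_k+y_k$. As $V$ and $W$ are disjoint, $\|\sum b_kw_k\|$ dominates both $\|\sum b_kd_k\|$ and $\|\sum b_ky_k\|$. Thus $(w_k)$ is a semi-normalized basic sequence. To see that it is quasi-greedy, let $b\in c_{00}$ with $\|\sum b_kw_k\|=1$, and let $A\subset\supp b$ be the index set of a greedy sum. Apply (a) with $t=\min_A|b_k|$. By \eqref{e:y} and \eqref{e:basic},
$$
\Big\|\sum_{k\in A}b_ky_k\Big\|\le\Big\|\sum_{k\le r}b_ky_k\Big\|+4\sum_{k\in A\triangle[1,r]}c_k|b_k|\le49 .
$$
The sum $\sum_Ab_kd_k$ is bounded by unconditionality, so $(w_k)$ is quasi-greedy.

Finally, define $S_n:[e_k]_{k\in I_n}\to X$ by $S_ne_k=f_i$ for $k\in J_i$, and let $T_nw_k=S_ny_k$ for $k\in I_n$. Then $\|T_n\|\le\|S_n\|\le2$ and $S_np_i=f_i$. By \eqref{e:y},
$$
\Big\|\sum_{k\in I_n}a_kw_k\Big\|\le3,\qquad
\M(a_kT_nw_k)_{k\in I_n}\ge\bigvee_if_i=\sum_if_i .
$$
Equivalence preserves quasi-greediness, so Lemma~\ref{l:perturb} completes the proof.
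\end{proof}

\subsection{Permutable sequences which are not absolute}

\begin{theorem}\label{t:perm}
A Banach lattice which is not lattice isomorphic to an AM-space contains a permutable sequence which is not absolute.
\end{theorem}

We use the theorem of Christ and Kiselev \cite[Theorem 1.1]{CK} in the following form. If $1\le r<2$, $U:L_r(\mu)\to\ell_2$ is bounded and $A_1\subset A_2\subset\cdots$ are measurable sets, then
\begin{equation}\label{e:CK}
\Big\|\sup_n|U(a\one_{A_n})|\Big\|_{\ell_2}\le C_r\|U\|\,\|a\|_{L_r}.
\end{equation}
We also use a quantitative form of a lemma of Cartwright and Lotz \cite[Lemma 4]{CL}, which plays a similar role in \cite{BFOT}. If $f_1,\dots,f_m$ are disjoint positive vectors in the unit ball and $R=\|\sum f_j\|>0$, then
\begin{equation}\label{e:CL}
\Big\|\sum_jb_jf_j\Big\|\le2R^{2/3}\|b\|_2 .
\end{equation}
Indeed, let $\|b\|_2=1$. The terms with $|b_j|\le R^{-1/3}$ add up to a vector of norm at most $R^{2/3}$, and there are at most $R^{2/3}$ other terms.

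\begin{proof}[Proof of Theorem~\ref{t:perm}]
Suppose that we have disjoint unit vectors $(w_k)$, intervals $I_1<I_2<\cdots$ and vectors $(x_k)_{k\in I_n}$ with the following two properties. For every ordering of $I_n$ and all scalars,
$$
\|\M(a_kx_k)_{k\in I_n}\|\le\Big\|\sum_{I_n}a_kw_k\Big\|,
$$
while for some scalars $\|\sum_{I_n}|a_kx_k|\|>4^n\|\sum_{I_n}a_kw_k\|$. Put $u_k=w_k+2^{-n-1}x_k$ for $k\in I_n$, and $u_k=w_k$ otherwise. Then $\|\sum a_k(u_k-w_k)\|\le\frac12\|\sum a_kw_k\|$, and in any ordering the maximal function of $\sum a_ku_k$ has norm at most $\frac32\|\sum a_kw_k\|$. So $(u_k)$ is permutable. It is not absolute, because for suitable scalars
$$
\Big\|\sum_{I_n}|a_ku_k|\Big\|>(2^{n-1}-1)\Big\|\sum_{I_n}a_kw_k\Big\| .
$$
Fix a sequence sublattice $W$ and let $q=\sigma(W)$.
\medskip

Assume that $q>1$. Take $f_1,\dots,f_m$ as in \eqref{e:CL} with $R$ large. Give $\Omega=\{\pm1\}^m$ the uniform probability and let $N=2^m$. Index a block of length $N$ from Lemma~\ref{l:krivine} by $\Omega$, and put
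$$
x_\omega=N^{1/q-1}\sum_{j=1}^m\omega_jf_j\qquad(\omega\in\Omega).
$$
Let $r=\min\{q,3/2\}$. By Khintchine's inequality and duality, $Ua=(\E\,a\omega_j)_{j\le m}$ is bounded from $L_r(\Omega)$ to $\ell_2^m$, uniformly in $m$. For $A\subset\Omega$ we have $\sum_Aa_\omega x_\omega=N^{1/q}\sum_j(U(a\one_A))_jf_j$. Hence \eqref{e:CK} and \eqref{e:CL} give, for every ordering of $\Omega$,
$$
\|\M(a_\omega x_\omega)_{\omega\in\Omega}\|\le CR^{2/3}N^{1/q}\|a\|_{L_r}\le2CR^{2/3}\Big\|\sum_\omega a_\omega w_\omega\Big\|,
$$
where $C$ depends only on $q$. On the other hand,
$$
\Big\|\sum_\omega|x_\omega|\Big\|=N^{1/q}R\ge\frac R2\Big\|\sum_\omega w_\omega\Big\| .
$$
Dividing the $x_\omega$ by $2CR^{2/3}$ and letting $R$ grow quickly with $n$, we get the required vectors.
\medskip

Assume that $q=1$, and let $(w_k)$ be the disjoint basis of $W$. If it is equivalent to the basis of $\ell_1$, use Example~\ref{ex:rad}. Otherwise there are $I_1<I_2<\cdots$ and scalars for which $\sum_{I_n}|a_k|/\|\sum_{I_n}a_kw_k\|$ grows as quickly as we wish. By the lower $2$-estimate, $\|b\|_2\le C\|\sum b_kw_k\|$ for all $b$. Lemma~\ref{l:krivine} gives uniform lattice copies of $L_1(\{\pm1\}^{I_n})$ in $W$. By \eqref{e:rad}, a fixed small multiple of their coordinate functions can serve as $(x_k)_{k\in I_n}$.
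\end{proof}

\section{Lattices in which unconditional sequences are bibasic}\label{s:M}

\subsection{Property (M) and unconditional convergence}\label{ss:series}

\begin{theorem}\label{t:series}
Consider the following conditions on a Banach lattice $X$.
\begin{enumerate}
\item $X$ has property {\rm(M)};
\item Every unconditionally convergent series in $X$ converges uniformly;
\item Every unconditionally convergent series in $X$ has order bounded partial sums;
\item Every unconditional basic sequence in $X$ is bibasic;
\item Every semi-normalized unconditional basic sequence in $X$ is uniformly quasi-greedy.
\end{enumerate}
Then {\rm(i)$\Leftrightarrow$(ii)$\Leftrightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v)}. If $X$ is not reflexive, or if $\sigma(X)>1$, all five conditions are equivalent.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Let $x=\sum x_k$ converge unconditionally. By \eqref{e:M} there are $n_1<n_2<\cdots$ such that $v_i=\M(x_k)_{n_i<k\le n_{i+1}}$ has norm at most $4^{-i}$. With $e=\sum2^iv_i$, we have $|x-\sum_{k\le n}x_k|\le2\sum_{l\ge i}v_l\le2^{1-i}e$ for $n\ge n_i$.

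The implications (ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are clear. If (i) fails, there are consecutive intervals $I_n$ and vectors $(x_k)$ with
\begin{equation}\label{e:notM}
\max_\pm\Big\|\sum_{k\in I_n}\pm x_k\Big\|\le2^{-n},\qquad\|\M(x_k)_{k\in I_n}\|\ge n,
\end{equation}
and the series $\sum x_k$ violates (iii).

(iv)$\Rightarrow$(v): The vectors appearing in an infinite expansion, listed in greedy order, form an unconditional sequence. It is bibasic, so the greedy sums are order bounded.
\medskip

Suppose now that $X$ is not reflexive or that $\sigma(X)>1$. We claim that $X$ has a sequence sublattice $W$ which is lattice isomorphic to $\ell_1$ or satisfies $\sigma(W)>1$. This is clear if $X$ is not reflexive. If $X$ is reflexive, all its bands are projection bands. Fix $1<p<\sigma(X)$ and call a band \emph{bad} if it has no lower $p$-estimate. Given $n$, a bad band contains finitely many disjoint positive $f_i$ with $(\sum\|f_i\|^p)^{1/p}>(n+1)\|\sum f_i\|$. It is the direct sum of the bands generated by the $f_i$ and one further band, and one of these summands is bad. Discard the $f_i$ lying in that summand, if there is one. The others satisfy the inequality with $n$ in place of $n+1$. Continuing inside the bad summand, we obtain $W$ with $\sigma(W)\ge p$.

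Assume that (i) fails. If $\sigma(W)<\infty$, then (v) fails by Proposition~\ref{p:hilbert}. If $\sigma(W)=\infty$, take $(x_k)$ from \eqref{e:notM} and $(w_k)$ from Lemma~\ref{l:krivine}. Lemma~\ref{l:perturb}, with $T_nw_k=x_k$ and $a_k=1$, again shows that (v) fails.
\end{proof}

\begin{remark}
We do not know whether (iv) implies (i) when $X$ is reflexive and $\sigma(X)=1$. For arbitrary $X$, the theorem shows that $X$ has (M) if and only if every unconditional sequence in $X\oplus c_0$ is bibasic.
\end{remark}

\subsection{Growth of disjoint sums and Orlicz spaces}\label{ss:growth}
The numbers $\alpha_n(X)$ measure how far $X$ is from an AM-space. We can say exactly which growth rates are compatible with (M).

\begin{theorem}\label{t:growth}
Let $\phi:\N\to[1,\infty)$ be non-decreasing. There is a Banach lattice $X$ with property {\rm(M)} and $\alpha_n(X)\asymp\phi(n)$ if and only if $\sup_n\phi(n^2)/\phi(n)<\infty$. In particular, {\rm(M)} implies that $\alpha_n(X)=O((\log n)^a)$ for some $a$, and every power of the logarithm occurs.
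\end{theorem}

Necessity rests on a classical rearrangement of the Haar system; see \cite[Chapter 3]{KS}.

\begin{lemma}\label{l:sqrt}
If $X$ has {\rm(M)}, there is $C$ such that, for all $n$ and all disjoint positive $f_1,\dots,f_{n^2}$,
$$
\Big\|\sum_{j\le n^2}f_j\Big\|\le C\max_{|A|\le n}\Big\|\sum_{j\in A}f_j\Big\| .
$$
\end{lemma}

\begin{proof}
Take $2^d$ disjoint positive vectors $f_j$ with sum $f$, where $d\ge1$. Sending the indicator of the $j$-th dyadic interval of length $2^{-d}$ to $f_j$ defines a lattice homomorphism on the corresponding step functions on $[0,1)$. For each longer dyadic interval $\Delta$, let $\chi_\Delta$ be $-1$ on its left half, $1$ on its right half and $0$ elsewhere. Order these functions by the midpoints of the $\Delta$. At each point the positive values then precede the negative ones, so $d=\sum|\chi_\Delta|\le3\M(\chi_\Delta)_\Delta$.

For any choice of signs, $\sum\pm\chi_\Delta$ is distributed as a sum of $d$ independent signs. Put $\delta=1/(6M)$ and $\gamma=1-\delta^2/(2\log2)\in(0,1)$. By Hoeffding's inequality, $|\sum\pm\chi_\Delta|$ exceeds $\delta d$ on at most $2\cdot2^{\gamma d}$ of the short intervals. Thus \eqref{e:M} gives
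$$
\tfrac13\|f\|\le M\Big(\delta\|f\|+\max_{|A|\le2\cdot2^{\gamma d}}\Big\|\sum_{j\in A}f_j\Big\|\Big).
$$
Padding with zeros, we conclude that among any $m$ disjoint positive vectors there are at most $4m^\gamma$ whose sum has norm at least $1/(6M)$ times that of the whole sum. Apply this $r$ times, where $\gamma^r\le\frac12$, starting from $m=n^2$. At most $4^{1/(1-\gamma)}n$ vectors remain, and we split them into boundedly many sets of size at most $n$.
\end{proof}

For sufficiency we use the Menshov--Rademacher decomposition with only two levels. For $x\in c_0$, let $x^{**}(m)$ be the average of the $m$ largest values of $|x|$. For each $m$ this is a norm.

\begin{lemma}\label{l:grid}
If $x_1,\dots,x_N\in c_0$ and $y=\M(x_k)_{k\le N}$, then for all $m$,
$$
y^{**}(m^2)\le2\max_\pm\Big(\sum_k\pm x_k\Big)^{**}(m).
$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be the maximum on the right. By convexity, it also bounds the sums with coefficients in $[-1,1]$. Put $S_n=\sum_{k\le n}x_k$. Take any $m^2$ coordinates $j$ and choose $n_j$ with $y(j)=|S_{n_j}(j)|$. Label these coordinates by pairs $(a,b)\in\{1,\dots,m\}^2$ so that $n_{a,b}$ is non-decreasing in the lexicographic order. With $D_{a,b}=S_{n_{a,b}}-S_{n_{a,1}}$, we have
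$$
y(a,b)\le|S_{n_{a,1}}(a,b)|+|D_{a,b}(a,b)| .
$$
For fixed $a$, the sum of the first terms over $b$ is at most $m\Lambda$. For fixed $b$, the $D_{a,b}$ are sums over disjoint sets of indices. So, with independent random signs $\varepsilon_c$,
$$
\sum_a|D_{a,b}(a,b)|\le\E\sum_a\Big|\sum_c\varepsilon_cD_{c,b}(a,b)\Big|\le m\Lambda .
$$
Altogether $\sum_{a,b}y(a,b)\le2m^2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
If $X$ has (M), then $\alpha_{n^2}(X)\le C\alpha_n(X)$ by Lemma~\ref{l:sqrt}. Conversely, suppose that $\phi(n^2)\le C\phi(n)$ for all $n$. Iterating gives $\phi(n)=O((\log n)^a)$ for some $a$. Let $X$ be the completion of $c_{00}$ in the Marcinkiewicz norm $\|x\|=\sup_k\phi(k)x^{**}(k)$. If $m=\lfloor\sqrt k\rfloor$, then $y^{**}(k)\le y^{**}(m^2)$ and $\phi(k)/\phi(m)$ is bounded. So $X$ has (M) by Lemma~\ref{l:grid}.

The unit vectors show that $\alpha_n(X)\ge\phi(n)/\|e_1\|$. For the reverse estimate, let $f=\sum_{j\le n}f_j$ with $f_j$ disjoint and in the unit ball. If $k<n$, then $\phi(k)f^{**}(k)\le\phi(n)$. If $k\ge n$, put $l=\lceil k/n\rceil$. Any $k_j$ values of $|f_j|$ add up to at most $(k_j+l)/\phi(l)$, so $f^{**}(k)\le3/\phi(l)$. Also $\phi(k)\le\phi(\max\{n,l\}^2)\le C\phi(n)\phi(l)$. Hence $\|f\|\le3C\phi(n)$.
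\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orlicz}]
We use the Luxemburg norm and put $t_n=\Phi^{-1}(1/n)$, so that $\|e_1+\dots+e_n\|=1/t_n$.

Suppose that $\Phi(ct)\le\Phi(t)^2$ for small $t$. Decreasing $c$, we may assume that $c\le1$ and that the inequality holds for all $t\le t_1$. Let $\max_\pm\|\sum\pm x_k\|\le1$ and $y=\M(x_k)_{k\le N}$. By Jensen's inequality, $z^{**}(m)\le t_m$ whenever $\|z\|\le1$. Lemma~\ref{l:grid} then shows that the $m^2$-th largest value of $y$ is at most $2t_m$. Therefore
$$
\sum_j\Phi\big(c^2y(j)/2\big)\le\sum_m(2m+1)\Phi(c^2t_m)\le\sum_m\frac{2m+1}{m^4}<4 .
$$
Thus $\|y\|\le8/c^2$, and $X$ has (M).

Conversely, suppose that every unconditional sequence in $X$ is bibasic. If $X$ is reflexive, it does not contain $\ell_1$, and \cite[Theorem 4.a.9]{LT} gives $p>1$ with $\Phi(t)\le Ct^p$ near zero. In that case $1/t_n=O(n^{1/p})$, so $\sigma(X)\ge p$. Hence Theorem~\ref{t:series} applies in all cases, and $X$ has (M). Lemma~\ref{l:sqrt} gives $t_{n^2}\ge t_n/C$. For $0<t\le t_1$, put $n=\lceil1/\Phi(t)\rceil$. Then $\Phi(t)/2\le1/n\le\Phi(t)$, and $t_n\ge t/2$ by convexity. It follows that $\Phi(t/(2C))\le\Phi(t_{n^2})=n^{-2}\le\Phi(t)^2$.
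\end{proof}

\subsection{A reflexive lattice with property (M)}\label{ss:reflexive}
We now prove Theorem~\ref{t:reflexive}. As in Tsirelson's construction \cite{Ts}, $c_0$ is excluded by a gain which can be iterated along any block sequence. The norming functionals are chosen so that they can be randomly thinned at bounded cost, and this takes the place of Lemma~\ref{l:grid}.

\subsubsection{The norm}
Let $\cP$ be the set of finitely supported positive measures on $\N$ of mass at most $\frac12$. For $\pi\in\cP$, $j\in\supp\pi$ and integers $0\le p<j$, put
$$
u_{\pi,j}(p)=-\log_2\pi((p,j])\ge1 .
$$
A \emph{chain of length $h\ge0$} for $(\pi,j)$ is a sequence of integers $0\le p_0<\dots<p_h<j$ such that, for $1\le l\le h$,
\begin{equation}\label{e:chain}
p_l>3p_{l-1}\qquad\text{and}\qquad u_{\pi,j}(p)\ge2^{p-p_l}4^{p_{l-1}}\quad(0\le p\le p_l).
\end{equation}
Let $H_\pi(j)$ be the greatest length of a chain. We define $X$ as the completion of $c_{00}$ in the lattice norm
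\begin{equation}\label{e:norm}
\|x\|=\sup_{\pi\in\cP}\ \sum_{j\in\supp\pi}\pi(j)\,2^{H_\pi(j)}|x(j)| .
\end{equation}
If there is a chain of length $h\ge1$, then $-\log_2\pi(j)\ge u_{\pi,j}(p_h)\ge4^{h-1}\ge h$. Hence $\frac12\le\|e_j\|\le1$, and $(e_j)$ is an unconditional basis of $X$.

Decreasing $\pi$ preserves chains. So in \eqref{e:norm} we may assume that $\supp\pi\subset\supp x$, and that the values of $\pi$ are dyadic rationals. The factor $2^{p-p_l}$ in \eqref{e:chain} is there to ensure the following stability.

\begin{lemma}\label{l:stable}
Let $\pi,\rho\in\cP$, $j\in\supp\pi\cap\supp\rho$ and $\lambda\ge1$. If $u_{\rho,j}\ge u_{\pi,j}/\lambda$, then $2^{H_\pi(j)}\le2\lambda\,2^{H_\rho(j)}$.
\end{lemma}

\begin{proof}
Let $r=\lceil\log_2\lambda\rceil$ and let $(p_l)_{l=0}^h$ be a chain for $(\pi,j)$ with $h\ge r$. Put $p_l'=p_l-r\ge0$ for $r\le l\le h$. For $l>r$ we have $p_l'>3p_{l-1}'$ and
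$$
u_{\rho,j}(p)\ge2^{-r}2^{p-p_l}4^{p_{l-1}}=2^{p-p'_l}4^{p'_{l-1}}\qquad(0\le p\le p_l').
$$
Thus $H_\rho(j)\ge H_\pi(j)-r$.
\end{proof}

\subsubsection{No block sequence spans $c_0$}

\begin{proposition}\label{p:noc0}
If $(x_i)$ is a normalized block sequence in $X$, then the sums $\sum_{i\in F}x_i$ over finite sets $F$ are unbounded.
\end{proposition}

\begin{proof}
For integers $0\le P<j$, let $H^P_\pi(j)$ be the greatest length of a chain with $p_0\ge P$. For $x\in c_{00}$ supported in $(P,\infty)$, define $\|x\|_P$ as in \eqref{e:norm}, using $H_\pi^P$ and measures supported in $\supp x$. We first show that
\begin{equation}\label{e:32}
\|x\|_P\le\|x\|\le32\|x\|_P .
\end{equation}
Only the second inequality needs proof. Let $\pi\in\cP$ be supported in $\supp x$. For $s\in\N$, the set of $j$ with $u_{\pi,j}(0)\ge s$ is an initial segment of $\supp\pi$ of mass at most $2^{-s}$. Let $\pi_s\in\cP$ be $2^{s-1}$ times the restriction of $\pi$ to this set.

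Suppose that $s\le u_{\pi,j}(0)<s+1$. Then $u_{\pi_s,j}=u_{\pi,j}-s+1\ge u_{\pi,j}/s$, and $u_{\pi_s,j}(p)<2$ for $p\le P$. A chain for $(\pi_s,j)$ of length at least $2$ has $u_{\pi_s,j}(p_2)\ge4$, and hence $p_2>P$. So $H_{\pi_s}(j)\le H^P_{\pi_s}(j)+2$, and Lemma~\ref{l:stable} gives
$$
\pi(j)2^{H_\pi(j)}\le8s\,2^{1-s}\,\pi_s(j)2^{H^P_{\pi_s}(j)} .
$$
Since $\sum_s8s\,2^{1-s}=32$, this proves \eqref{e:32}.
\medskip

Call $\lambda>0$ \emph{attainable} if for every $P$ there is a finite sum $y$ of distinct $x_i$, supported in $(P,\infty)$, with $\|y\|_P>\lambda$. By \eqref{e:32}, $1/33$ is attainable. It remains to show that if $\lambda$ is attainable, then so is $2\lambda$.

Fix $P$, and put $m=2^{4^P}$ and $Q_0=P$. For $i=1,\dots,m$ in turn, let $P_i=3Q_{i-1}+1$, choose a sum $y_i$ supported in $(P_i,\infty)$ with $\|y_i\|_{P_i}>\lambda$, and let $Q_i=\max\supp y_i$. Let $\pi_i$ be a measure on $\supp y_i$ witnessing this inequality, and put $\pi=\frac1m\sum_i\pi_i\in\cP$.

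Take $j\in\supp\pi_i$ and a chain $p_0<\dots<p_h$ for $(\pi_i,j)$ with $p_0\ge P_i$. We claim that $P,p_0,\dots,p_h$ is a chain for $(\pi,j)$. Certainly $p_0>3P$. If $p\ge Q_{i-1}$, then $u_{\pi,j}(p)=u_{\pi_i,j}(p)+4^P$, which gives both the old inequalities in \eqref{e:chain} and the new one. If $p<Q_{i-1}$, all the required lower bounds are at most $1$, because
$$
p+2P<p_0\qquad\text{and}\qquad p+2p_{l-1}<3p_{l-1}<p_l .
$$
This proves the claim. Thus $H^P_\pi(j)\ge H^{P_i}_{\pi_i}(j)+1$, and testing with $\pi$ gives $\|\sum_iy_i\|_P>2\lambda$.
\end{proof}

\subsubsection{The maximal inequality}
The thinning is done by a multiplicative cascade of the kind studied in \cite{KaPe}. What we need is that it represents a triangular matrix exactly, while keeping small sets small.

\begin{lemma}\label{l:cascade}
Let $\pi\in\cP$ have dyadic rational values, and let $n_j\in\N$ for $j\in\supp\pi$. There are a random positive measure $\tau$ on $\supp\pi$ and random variables $\theta_k$ with $|\theta_k|\le2$ such that, for all $j\in\supp\pi$, $k\in\N$ and $B\subset\N$,
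\begin{gather}
\E\,\tau(j)=\pi(j),\qquad \E\,\tau(j)\theta_k=\pi(j)\one_{\{k\le n_j\}},\label{e:exact}\\
\E\,\tau(j)\tau(B)\le C\pi(j)\pi(B)^{1/6}.\label{e:second}
\end{gather}
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Give $\Omega=\{\pm1\}^d$ the lexicographic order and the uniform probability $\mu$. For large $d$ we can choose disjoint sets $\Omega_j$ with $\mu(\Omega_j)=\pi(j)$ so that each $F_k=\bigcup_{n_j\ge k}\Omega_j$ is a final segment of $\Omega$. For the words $v$ of length less than $d$, let $\xi_v$ be independent random variables taking the values $-1,0,1$ with probabilities $\frac38,\frac14,\frac38$. Put
$$
D(\omega)=\prod_{l=1}^d\big(1+\omega_l\,\xi_{\omega_1\dots\omega_{l-1}}\big),\qquad
\tau(j)=\int_{\Omega_j}D\,d\mu .
$$
Then $D\ge0$ and $\E D(\omega)=1$, so $\E\tau(j)=\pi(j)$. If the longest common initial segment of $\omega$ and $\omega'$ has length $l$, then $\E D(\omega)D(\omega')\le(7/4)^l$. Hence
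$$
\E\,\tau(j)\tau(B)\le\pi(j)\sum_{l\ge0}\Big(\frac74\Big)^l\min\{\pi(B),2^{-l}\}.
$$
The minimum is at most $\pi(B)^{1/6}2^{-5l/6}$, and $2^{5/6}>7/4$. This proves \eqref{e:second}.

If $F_k$ is empty, let $\theta_k=0$. Otherwise let $t$ be its least element and put $\eta_l=t_l\xi_{t_1\dots t_{l-1}}$. Let $L$ be the first $l$ with $\eta_l=-1$, with $L=d+1$ if there is none. Let $l(\omega)$ be the first position where $\omega$ differs from $t$, with $l(t)=d+1$. If $l(\omega)=l$, then
$$
\E\big(D(\omega)\mid\eta_1,\dots,\eta_d\big)=(1-\eta_l)\prod_{i<l}(1+\eta_i),
$$
where we set $\eta_{d+1}=0$. So $Q_{l,l'}=\E\,D(\omega)\one_{\{L=l'\}}$ depends on $\omega$ only through $l=l(\omega)$. The matrix $Q$ has non-negative entries and row sums $1$. Its diagonal entries are $\frac34$ for $l\le d$ and $1$ for $l=d+1$. Thus $\|Q-I\|\le\frac12$ on $\ell_\infty^{d+1}$, and $\|Q^{-1}\|\le2$.

Whether $\omega\ge t$ depends only on $l(\omega)$, so $\one_{F_k}(\omega)=b_{l(\omega)}$ for some $b\in\{0,1\}^{d+1}$. Let $\theta_k=(Q^{-1}b)_L$. Then $|\theta_k|\le2$ and $\E D(\omega)\theta_k=\one_{F_k}(\omega)$. Integrating over $\Omega_j$ gives \eqref{e:exact}.
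\end{proof}

\begin{proposition}\label{p:hasM}
The lattice $X$ has property {\rm(M)}.
\end{proposition}

\begin{proof}
By density it suffices to consider $x_1,\dots,x_N\in c_{00}$ with $\max_\pm\|\sum\pm x_k\|\le1$. Let $y=\M(x_k)_{k\le N}$ and choose $n_j\le N$ with $y(j)=|\sum_{k\le n_j}x_k(j)|$. Fix $\pi\in\cP$ with dyadic rational values and apply Lemma~\ref{l:cascade}. The random vector $z=\sum_{k\le N}\theta_kx_k$ has norm at most $2$. By \eqref{e:exact}, $\pi(j)y(j)=|\E\,\tau(j)z(j)|$, and so
\begin{equation}\label{e:reduce}
\sum_j\pi(j)2^{H_\pi(j)}y(j)\le\E\sum_j\tau(j)2^{H_\pi(j)}|z(j)| .
\end{equation}

Below, $C_1,C_2$ are absolute constants. For $j\in\supp\pi$, put
$$
Z_j=\max_{0\le p<j}\frac{\tau((p,j])}{\pi((p,j])^{1/12}} .
$$
For $s\in\N$, let $B_s$ be the largest interval $(p,j]$ of $\pi$-mass at most $2^{-s}$, or the empty set if there is none. Then $Z_j\le\sum_s2^{(s+1)/12}\tau(B_s)$, so \eqref{e:second} gives $\E\,\tau(j)Z_j\le C_1\pi(j)$.

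Let $G_0=\{j:Z_j\le1\}$ and $G_s=\{j:2^{s-1}<Z_j\le2^s\}$ for $s\ge1$. By the preceding estimate and \eqref{e:exact}, the random numbers $\lambda_s=2\tau(G_s)+2^{-s}$ satisfy $\E\lambda_s\le C_22^{-s}$ for all $s\ge0$. The measure $\rho_s=\lambda_s^{-1}\tau|_{G_s}$ belongs to $\cP$. For $j\in\supp\rho_s$ and $0\le p<j$,
$$
\rho_s((p,j])\le4^s\,\pi((p,j])^{1/12}.
$$
Taking logarithms and using $u_{\rho_s,j}\ge1$, we get
$$
u_{\pi,j}\le12(u_{\rho_s,j}+2s)\le12(1+2s)u_{\rho_s,j}.
$$
By Lemma~\ref{l:stable} and the definition of the norm,
$$
\sum_{j\in G_s}\tau(j)2^{H_\pi(j)}|z(j)|\le24(1+2s)\lambda_s\|z\| .
$$
So the right side of \eqref{e:reduce} is at most $48C_2\sum_{s\ge0}(1+2s)2^{-s}$. Taking the supremum over $\pi$ bounds $\|y\|$ by an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reflexive}]
By Proposition~\ref{p:hasM}, every unconditional basic sequence in $X$ is permutable. By Theorem~\ref{t:growth}, $\alpha_n(X)=o(n)$, so no block sequence is equivalent to the basis of $\ell_1$. By Proposition~\ref{p:noc0}, none is equivalent to the basis of $c_0$. James' theorem shows that $X$ is reflexive.
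\end{proof}

\subsection{Bases which are permutable in every Banach lattice}\label{ss:dual}
Up to equivalence, the basis of $\ell_1$ is the only normalized basis all of whose copies in Banach lattices are absolute; see \cite{OTTT} and \cite[Proposition 4.5]{BFOT}. It is asked in \cite[Remark 4.6]{BFOT} whether ``absolute'' can be replaced by ``permutable'' here. This question is dual to the one we have been studying. It is related to the boundedness of the triangular projection on spaces of operators, for which see \cite{KP,ST}.

\begin{theorem}\label{t:dual}
Let $(e_k)$ be a normalized $1$-unconditional basis of $E$, and order $E^*$ coordinatewise. The following are equivalent.
\begin{enumerate}
\item In every Banach lattice, every sequence equivalent to $(e_k)$ is permutable;
\item $E^*$ has property {\rm(M)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): Condition (ii) does not depend on the ordering of the basis. So it suffices to show that, for every operator $T$ from $E$ to a Banach lattice $Y$, the vector $y=\M(a_kTe_k)_{k\le N}$ has norm at most $M\|T\|\|\sum_{k\le N}a_ke_k\|$.

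Choose a positive norm one functional $y^*$ with $y^*(y)=\|y\|$. By Kakutani's theorem, the seminorm $y^*(|\cdot|)$ yields a contractive lattice homomorphism of $Y$ into some $L_1(\mu)$ which preserves the norm of $y$. We may therefore assume that $Y=L_1(\mu)$. There are then disjoint $g_1,\dots,g_N$ in the unit ball of $L_\infty(\mu)$ with
$$
\|y\|=\sum_{n\le N}\Big\langle g_n,\sum_{k\le n}a_kTe_k\Big\rangle
=\sum_{k\le N}a_k\sum_{n=k}^N(T^*g_n)(e_k).
$$
Let $x^*$ be the maximal function of $T^*g_N,\dots,T^*g_1$, in this order. The last expression is at most $x^*(\sum|a_k|e_k)$. Since $\|\sum\pm T^*g_n\|\le\|T\|$, property (M) gives $\|x^*\|\le M\|T\|$, as required.
\medskip

(i)$\Rightarrow$(ii): Suppose that $E^*$ fails (M). Given $n$ and $k_0$, choose $x_1^*,\dots,x_N^*$ with $\max_\pm\|\sum\pm x_i^*\|\le1$ and $\|\M(x_i^*)_{i\le N}\|>n+k_0$. Each coordinate of this maximal function is at most $1$. Hence there are a finite interval $I_n\subset(k_0,\infty)$, integers $m_k\le N$ and a vector $\sum_{I_n}a_ke_k$ in the unit ball with
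$$
n<\sum_{k\in I_n}a_k\sum_{i\le m_k}x_i^*(e_k)=\sum_{i\le N}x_i^*\Big(\sum_{k\in I_n,\ m_k\ge i}a_ke_k\Big).
$$
Rearrange $I_n$ so that $m_k$ is non-increasing. The inner sums on the right are then partial sums. So the contraction $T_n:E\to\ell_1$ given by $T_nx=(x_i^*(x))_{i\le N}$ satisfies $\|\M(a_kT_ne_k)_{k\in I_n}\|>n$ in the new order. Choose the $I_n$ successively and apply Lemma~\ref{l:perturb} to the rearranged basis in $E\oplus\ell_1$. Undoing the rearrangement gives a copy of $(e_k)$ which is not permutable.
\end{proof}

Taking for $E$ the dual of the lattice from Section~\ref{ss:reflexive}, we obtain a negative answer to the question.

\begin{corollary}
There is an infinite dimensional reflexive Banach space with a normalized unconditional basis all of whose copies in Banach lattices are permutable.
\end{corollary}

\end{document}
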